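\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\cD{\mathcal{D}}
\def\cR{\mathcal{R}}
\def\cQ{\mathcal{Q}}
\def\cN{\mathcal{N}}
\def\tr{\mathsf{T}}
\def\Pf{\mathrm{Pf}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Quantum Gravity Corrections to the Scalar Self-Mass during Inflation
for Any Mass, Curvature Coupling and Gauge Parameter}

\vspace{.7cm}
ABSTRACT
\end{center}
We obtain the renormalized, one graviton loop self-mass-squared of a spectator
scalar on de Sitter for arbitrary mass $m$, curvature coupling $\xi$ and gauge
parameter $\alpha$. For minimal coupling it is ultraviolet finite at
$\alpha=3$, whatever the mass. In every case it is dilatation invariant. We then
solve the effective field equation for spatially homogeneous fields and find
the secular correction in closed form as a function of $m/H$, $\xi$ and
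$\alpha$. We also show that the self-mass of a massless, minimally coupled
scalar induces no large logarithmic correction to the late time potential of a
point charge, for any $\alpha$. This contradicts the result previously reported
for $\alpha=1$.

\section{Introduction}

Inflation stretches the vacuum fluctuations of the metric beyond the Hubble
radius, where they freeze \cite{Star}. Every other field must propagate through
the resulting ensemble of gravitons. The effect is of order $G_N H^2$, which is
tiny, but it can be multiplied by logarithms of time or distance. One finds
these logarithms by computing a 1PI (one particle irreducible) 2-point function
and using it to correct the linearized field equation.

For a scalar this function is the self-mass-squared. Kahya and Woodard computed
it for a massless, minimally coupled field \cite{KW1}. They noticed that it
respects dilatation invariance, and they found no significant correction to the
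mode functions \cite{KW2}. Glavan, Miao, Prokopec and Woodard recomputed it and
reported a large logarithm in the potential of a point charge \cite{MMC}. The
conformally coupled scalar has been treated twice, with conflicting results
\cite{BKP,MCC}. The massive, minimally coupled case was renormalized very
recently \cite{Massive}, and its dynamical consequences were left open.

All of these results hold in a single gauge \cite{TW}. The graviton propagator
is now known in a family of gauges labeled by a parameter $\alpha$
\cite{2par,Glavan}. The $\alpha$ dependence of the unrenormalized, minimally
coupled diagrams has been shown to cancel against corrections to a source and
an observer \cite{Cancel}. That work belongs to a program in which the large
logarithms are inferred from ultraviolet divergences \cite{Indep,Legs}.

Here we compute the renormalized self-mass with $m$, $\xi$ and $\alpha$ all
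arbitrary. This is practical because two Ward identities fix the dependence on
$\xi$ and $\alpha$. We then solve the effective field equation with the finite,
nonlocal terms retained. They turn out to matter: there is secular behavior in
a gauge with no divergences, and there are divergences which leave no logarithm
in the potential.

Section 2 gives the Feynman rules and section 3 evaluates the diagrams. They
are renormalized in section 4, where the main result is
equation~(\ref{final}). Section 5 treats the effective field equation. Checks
and limitations are discussed in section 6.

\section{Feynman Rules}

We use dimensional regularization and abbreviate $n\equiv D-2$. The Lagrangian
is,
\begin{equation}
\mathcal{L}=\frac{R-n\Lambda}{\kappa^2}\sqrt{-g}-\frac12\Bigl[g^{\mu\nu}
\partial_\mu\phi\,\partial_\nu\phi+m^2\phi^2+\xi(R-\widehat R)\phi^2\Bigr]
\sqrt{-g}\;,
\end{equation}
with $\kappa^2=16\pi G_N$, $\Lambda=(D-1)H^2$ and $\widehat R=D\Lambda$. Thus
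$m^2>0$ is the full mass on the background, and the conformal scalar has
$m^2=2H^2$, $\xi=\frac16$. The metric is
$g_{\mu\nu}=a^2(\eta_{\mu\nu}+\kappa h_{\mu\nu})$ with $a=-1/H\eta=e^{Ht}$.
Indices are moved with $\eta_{\mu\nu}$, whose spatial part is
$\overline\eta_{\mu\nu}$. Primes refer to $x'$, and $\delta$ without indices
means $\delta^D(x-x')$.

Four differential operators recur,
\begin{equation}
\begin{aligned}
\cD&\equiv\partial^\mu a^n\partial_\mu=a^D\square\;,&
K&\equiv\cD-a^Dm^2\;,\\
N&\equiv a^n\nabla^2\;,&
K_f&\equiv\partial^\mu a^nf\partial_\mu-a^Dm^2f\;.
\end{aligned}
\end{equation}
The scalar kinetic operator in the full metric is
$K[g]=K+\kappa V[h]+\kappa^2U[h]+\dots$, where,
\begin{align}
V[h]&=-\partial_\mu a^n\bigl(h^{\mu\nu}-\tfrac12\eta^{\mu\nu}h\bigr)
\partial_\nu-\tfrac12a^Dm^2h-\xi a^DR_1[h]\;,\label{V}\\
U[h]&=K_{\frac18h^2-\frac14h^{\rho\sigma}h_{\rho\sigma}}
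+\partial_\mu a^n\bigl(h^{\mu\rho}h_\rho^{~\nu}-\tfrac12hh^{\mu\nu}\bigr)
\partial_\nu-\xi\bigl[(R-\widehat R)\sqrt{-g}\bigr]_2\;.\label{U}
\end{align}
The subscripts 1 and 2 denote the coefficients of $\kappa$ and $\kappa^2$.

We need four scalar propagators $X=G,A,B,C$. They obey
$(\cD-a^Dm_X^2)X=i\delta$ with $m_X^2=m^2,\,0,\,nH^2,\,2(D-3)H^2$. Let
$r=\Vert\vec x-\vec x'\Vert$, $\Delta\eta=\eta-\eta'$,
$\Delta x^2=r^2-(|\Delta\eta|-i0)^2$ and $y=aa'H^2\Delta x^2$. The propagator
of $\phi$ is \cite{CT},
\begin{equation}
G=\frac{H^{n}}{(4\pi)^{\frac D2}}
\frac{\Gamma(\frac{D-1}2+\nu)\Gamma(\frac{D-1}2-\nu)}{\Gamma(\frac D2)}\,
{}_2F_1\Bigl(\tfrac{D-1}2+\nu,\tfrac{D-1}2-\nu;\tfrac D2;1-\tfrac y4\Bigr)\;,
\end{equation}
with $\nu^2=(\frac{D-1}2)^2-m^2/H^2$. The same formula gives $B$ and $C$. The
massless propagator $A$ is a function of $y$ plus $k\ln(aa')$, where
$k=H^n\Gamma(D-1)/[(4\pi)^{D/2}\Gamma(\frac D2)]$ \cite{OW}. For $\xi=0$ the
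massless limit of the diagrams is smooth, because
$\partial_\mu\partial'_\nu G\to\partial_\mu\partial'_\nu A$ while
$m^2\partial_\mu G$ and $m^4G$ vanish.

It is convenient to define $\ell\equiv A-C$. In $D=4$,
\begin{equation}
B=C=\frac{H^2}{4\pi^2y}\;,\qquad
\ell=-k\Bigl[\ln\bigl(\tfrac14H^2\Delta x^2\bigr)+\tfrac12\Bigr]\;,\qquad
k=\frac{H^2}{8\pi^2}\;.\label{D4}
\end{equation}
We write $X_0\equiv X(x;x)$. The limits $B_0$ and $C_0$ are finite at $D=4$, as
are the coincidence limits of the derivatives of $A$, $B$ and $C$. Apart from
finite constants which are polynomial in $m^2$ and $H^2$,
\begin{equation}
A_0=-2H^2P\;,\qquad G_0=(m^2-2H^2)\Bigl[p+\frac{\Psi}{16\pi^2}\Bigr]\;,
\label{coinc}
\end{equation}
where,
\begin{equation}
p\equiv\frac{H^{D-4}}{8\pi^2(D-4)}\;,\qquad P\equiv p-\frac{\ln a}{8\pi^2}\;,
\qquad\Psi\equiv\psi(\tfrac32+\nu)+\psi(\tfrac32-\nu)\;.
\end{equation}
Recursion relations among the mode functions give the reflection identities
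\cite{TWWard,2par},
\begin{equation}
\partial_0'A=-(\partial_0+naH)B\;,\qquad
\bigl[\partial_0+(D-3)aH\bigr]C=-(\partial_0'+a'H)B\;.\label{reflect}
\end{equation}

The gauge fixing term is,
\begin{equation}
\mathcal{L}_{\rm GF}=-\frac{a^n}{2\alpha}F^\mu F_\mu\;,\qquad
F_\mu=\partial^\rho h_{\mu\rho}-\tfrac12\partial_\mu h-naHh_{\mu0}\;.
\end{equation}
For $\alpha=1$ the graviton propagator \cite{TW} can be arranged as
\cite{Massive},
\begin{equation}
\langle h_{\mu\nu}h'_{\rho\sigma}\rangle=\Bigl[2\eta_{\mu(\rho}
\eta_{\sigma)\nu}-\tfrac2n\eta_{\mu\nu}\eta_{\rho\sigma}\Bigr]C
+\mathcal{T}_{\mu\nu\rho\sigma}\,\ell
-4\delta^0_{(\mu}\overline\eta_{\nu)(\rho}\delta^0_{\sigma)}(B-C)\;,
\label{hprop}
\end{equation}
where $\mathcal{T}_{\mu\nu\rho\sigma}\equiv2\overline\eta_{\mu(\rho}
\overline\eta_{\sigma)\nu}-\frac2{D-3}\overline\eta_{\mu\nu}
\overline\eta_{\rho\sigma}$.

The propagator is linear in $\alpha$ \cite{2par,Glavan}, and we need this fact
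in the following form. A linearized gauge transformation is
$(\cR\epsilon)_{\mu\nu}=2\partial_{(\mu}\epsilon_{\nu)}
+2aH\epsilon^0\eta_{\mu\nu}$. The operator $\cQ\equiv a^nF\cR$ acts as $\cD$ on
$\epsilon_i$ and as $\cD-nH^2a^D$ on $\epsilon_0$. Multiplying the $\alpha=1$
propagator equation by the transpose $\cR^\tr$ gives
$F\langle hh'\rangle=-i\cQ^{-1}\cR^\tr$. The equation for general $\alpha$ is
therefore solved by $h\to h+\cR\epsilon$, where $\epsilon^\mu$ is an independent
Gaussian field with
$\cQ\langle\epsilon\epsilon'\rangle=-(\alpha-1)a^ni\cQ^{-1}$. In components,
\begin{equation}
\langle\epsilon^0\epsilon'^0\rangle=(\alpha-1)J_B\;,\qquad
\langle\epsilon^i\epsilon'^j\rangle=-(\alpha-1)\delta^{ij}J_A\;,
\end{equation}
with $(\cD-nH^2a^D)J_B=a^nB$ and $\cD J_A=a^nA$. The solutions are,
\begin{equation}
\begin{aligned}
J_B&=-\frac{\eta\eta'\,\ell}{2(D-3)}\;,\\
J_A&=\frac14(r^2-\eta^2-\eta'^2)(A+2k)+\frac12\eta\eta'B
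-\frac k4\Bigl[\frac{r^2}{D-1}-\frac{\eta^2+\eta'^2}{D-3}\Bigr]\;.
\end{aligned}\label{J}
\end{equation}
They are verified by substitution, using (\ref{reflect}) and
$(\eta\partial_0+\eta'\partial_0'+r\partial_r)A=-2k$.

The last term of $J_A$ is a homogeneous solution. We have chosen it so that
$J_A-J_B$ vanishes at coincidence in $D=4$.\footnote{Another coefficient
corresponds to another infrared regulator. It adds a constant multiple of
$(\alpha-1)\overline\eta_{\mu(\rho}\overline\eta_{\sigma)\nu}$ to the
propagator. The self-mass changes by finite counterterms and a multiple of
$(\alpha-1)(aa')^2\nabla^4G$. This is dilatation invariant and vanishes at zero
momentum, so none of our conclusions is affected.}

\section{One Loop Self-Mass-Squared}

The 3-point and 4-point diagrams give,
\begin{equation}
-iM^2(x;x')=-\kappa^2\bigl\langle V[h]\,V'[h']\,G\bigr\rangle
+i\kappa^2\bigl\langle U[h]\bigr\rangle\,\delta\;.\label{master}
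\end{equation}
We begin with $\xi=0$ and $\alpha=1$, then add the terms which depend on $\xi$,
and finally those which depend on $\alpha$.

The symbol $\doteq$ means that we drop whatever contributes to (\ref{master})
either nothing at $D=4$, or a finite constant times,
\begin{equation}
Ka^{-D}K\,\delta\;,\qquad K\delta\;,\qquad N\delta\;,\qquad a^D\delta\;.
\label{basis}
\end{equation}
These are the counterterm vertices, whose finite parts are arbitrary anyway.
The constants we drop are always polynomial in $m^2$.

Such terms are easy to recognize. A local operator which is invariant under
spatial translations, rotations and dilatations is $a^D$ times a polynomial in
$\partial_t$ and $\nabla^2/a^2$. Suppose it is symmetric and of at most third
order. Symmetry removes the third order terms and fixes the coefficient of
$\partial_t$, leaving a combination of $K$, $N$ and $a^D$. For the same reason
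it does not matter where the factor $P$ stands inside one of the operators
(\ref{basis}), provided it is placed symmetrically. One example will be needed
twice (compare \cite{Legs}),
\begin{equation}
K\partial_t+(K\partial_t)^\tr=-H\bigl[(D-1)K-2N\bigr]\;.\label{dt}
\end{equation}

\subsection{Contributions from Minimal Coupling}

This part was computed in \cite{Massive}. We rederive it in a compact form.
Only $A_0$ matters in the 4-point diagram, and contracting $\mathcal{T}$ into
(\ref{U}) gives,
\begin{equation}
\langle U\rangle\doteq-3K_{A_0}+4A_0N\;.\label{4pt}
\end{equation}

Now insert the first term of (\ref{hprop}) into the 3-point diagram. With
$\partial_+\equiv\partial_0+\partial_0'$ one finds,
\begin{multline}
\partial\!\cdot\!\partial'\bigl[(aa')^nC\,\partial\!\cdot\!\partial'G\bigr]
+\partial_+\partial_i\bigl[(aa')^nC\,\partial_+\partial_iG\bigr]\\
+m^2\bigl[a'^D\partial^\mu(a^nC\partial_\mu G)+(x\leftrightarrow x')\bigr]
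-\tfrac Dnm^4(aa')^DCG\;.
\end{multline}
The propagator equations imply,
\begin{equation}
2\partial^\mu(a^nC\partial_\mu G)=\bigl[\cD+a^D(m^2-m_C^2)\bigr](CG)
+(C_0-G_0)\,i\delta\;.
\end{equation}
We also have $\partial\!\cdot\!\partial'G=\Omega-i\delta/a^n$, where subscripts
denote $y$ derivatives and,
\begin{equation}
\Omega\equiv-H^2\Bigl\{aa'\bigl[y^2G_{yy}+(y+2n)G_y\bigr]
+2(a^2+a'^2)(yG_y)_y\Bigr\}\;.\label{Omega}
\end{equation}
The leading singularities cancel in $\Omega$. Near coincidence in $D=4$,
\begin{equation}
\Omega\simeq\frac1{4\pi^2}\Bigl[\frac{H^2-m^2}{\Delta x^2}
-\frac{2H^2\Delta\eta^2}{\Delta x^4}\Bigr]\;.\label{Omsing}
\end{equation}
The contribution to $\langle VV'G\rangle$ is therefore
$\doteq\cN_C-m^2G_0a^Di\delta$, with,
\begin{multline}
\cN_C\equiv\partial\!\cdot\!\partial'\bigl[(aa')^nC\Omega\bigr]
+\partial_+\partial_i\bigl[(aa')^nC\,\partial_+\partial_iG\bigr]\\
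+m^2(aa')^D(\square-m^2-2H^2)(CG)\;.\label{NC}
\end{multline}

The second term of (\ref{hprop}) is purely spatial, so its vertex is
$\frac12K_h-a^n\partial_ih_{ij}\partial_j$. Split $K_f$ into temporal and
spatial parts,
\begin{equation}
T\{fG\}\equiv-\partial_0(a^nf\partial_0G)-a^Dm^2fG\;,\qquad
S\{fG\}\equiv a^n\partial_i(f\partial_iG)\;.
\end{equation}
In a product such as $TS'$ both inner derivatives act only on $G$. The $SS'$
terms cancel in the contraction with $\mathcal{T}$, and what remains is
$\doteq\cN_\ell$, with,
\begin{equation}
\cN_\ell\equiv-(3TT'+TS'+ST')\{\ell G\}
+(aa')^n\nabla^2\bigl[\ell\,\nabla^2G\bigr]\;.\label{Nl}
\end{equation}

The difference $B-C$ has a finite coincidence limit and otherwise vanishes in
$D=4$. By the argument given for (\ref{rule2}) below, the third term of
(\ref{hprop}) contributes only finite counterterms.

\subsection{Contributions from the Curvature Coupling}

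The last term of (\ref{U}) vanishes for constant $h_{ij}$, so it cannot involve
$A_0$. Its expectation value is a finite multiple of $a^D$.

For the 3-point diagram we need the correlator of $R_1$ with the graviton.
Shift the integration variable by
$h_{\mu\nu}\to h_{\mu\nu}+\omega\eta_{\mu\nu}+(\cR\epsilon)_{\mu\nu}$. The
quadratic Einstein action changes by $\frac n2\int a^D\omega R_1$. Because
$F_\mu[\omega\eta]=-\frac n2a^2\partial_\mu(\omega/a^2)$, the gauge fixing term
is unchanged if $\cQ\epsilon_\mu=\frac n2a^D\partial_\mu(\omega/a^2)$. Solve
this using $A$ and $B$, and apply the first identity of (\ref{reflect}). The
Schwinger-Dyson equation then reads,
\begin{equation}
a^D\langle R_1\,h'_{\rho\sigma}\rangle=\tfrac2n\eta_{\rho\sigma}\,i\delta
+(\cR'v)_{\rho\sigma}\;,\qquad
v_\rho=a^n\bigl(\partial'_\rho A-2aH\delta^0_\rho B\bigr)\;.\label{Rh}
\end{equation}
Since $R_1$ is gauge invariant and
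$R_1[\omega\eta]=-(D-1)(\square+DH^2)\omega$, it follows that,
\begin{equation}
(aa')^D\langle R_1R_1'\rangle=-\frac{2(D-1)}n\bigl(\cD+DH^2a^D\bigr)
i\delta\;.\label{RR}
\end{equation}

There are three pieces to evaluate:
\begin{itemize}
\item The pure gauge part of (\ref{Rh}) turns the minimal vertex into
$-K'(v^\rho\partial'_\rho G)+\partial'_\rho(v^\rho i\delta)$, by equation
(\ref{WI}) below. The second term is a finite multiple of $a^D\delta$ once its
transpose is added.
\item The contact part of (\ref{Rh}) gives $-\frac Dnm^2G_0a^Di\delta$, because
$\partial_\mu G$ vanishes at coincidence.
\item In (\ref{RR}) we use $G\,\cD\delta=G_0(\cD+a^Dm^2)\delta$.
\end{itemize}
Their sum is,
\begin{multline}
-iM^2_\xi\doteq-\kappa^2\xi\bigl[KY+(x\leftrightarrow x')\bigr]\\
+i\kappa^2G_0\Bigl\{3\xi^2K+2\xi\bigl[(3\xi-2)m^2+6\xi H^2\bigr]a^D\Bigr\}
\delta\;,\label{Mxi}
\end{multline}
where $Y\equiv a'^n[\partial A\!\cdot\!\partial G+2a'HB\,\partial_0G]$. The
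propagator equations allow us to write
$Y=\mathcal{Y}-\frac12(A_0+G_0)i\delta$, with,
\begin{equation}
\mathcal{Y}\equiv\frac{a'^n}{2a^n}K(AG)
+Ha'^{D-1}\bigl[\partial_0(BG)+B\,\partial_0G-G\,\partial_0B\bigr]\;.
\label{calY}
\end{equation}
The combination $B\partial_0G-G\partial_0B$ is integrable, so only $AG$ and
$BG$ diverge.

\subsection{Contributions from the Gauge Parameter}

The remaining contribution is (\ref{master}) with $h=\cR\epsilon$. It is fixed
by covariance, much as in the Landau-Khalatnikov transformation of
electrodynamics \cite{LK}. Let $L\equiv\epsilon^\mu\partial_\mu$, and let
$\pounds$ be the Lie derivative along $\epsilon^\mu$. For any $m$ and $\xi$ the
background metric $\widehat g$ obeys
$K[e^{\kappa\pounds}\widehat g]=e^{-\kappa L^\tr}Ke^{-\kappa L}$. Expanding in
$\kappa$ gives,
\begin{equation}
\begin{aligned}
V[\cR\epsilon]&=-L^\tr K-KL\;,\\
U[\cR\epsilon]&=\tfrac12(L^\tr)^2K+L^\tr KL+\tfrac12KL^2
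-\tfrac12V[a^{-2}\pounds^2\widehat g]\;.
\end{aligned}\label{WI}
\end{equation}
Substituting into (\ref{master}) and using $KG=i\delta$, we find,
\begin{equation}
\frac{-iM^2_\alpha}{\kappa^2}=-KK'\bigl[\langle\epsilon^\mu\epsilon'^\nu\rangle
\partial_\mu\partial'_\nu G\bigr]-\frac i2\Bigl\{K\langle L^2\rangle
+\bigl(K\langle L^2\rangle\bigr)^\tr+V[\sigma]\Bigr\}\delta\;,\label{Ma1}
\end{equation}
where $\sigma_{\mu\nu}\equiv\langle\epsilon\!\cdot\!\partial h_{\mu\nu}
+2aH\epsilon^0h_{\mu\nu}+2h_{\rho(\mu}\partial_{\nu)}\epsilon^\rho\rangle$.

The square bracket in (\ref{Ma1}) equals $(\alpha-1)[Z+J_B\,i\delta/a^n]$, with
$Z\equiv-J_B\Omega+(J_A-J_B)\nabla^2G$. This function is integrable, so we may
set $D=4$ in it,
\begin{equation}
Z=\frac12\eta\eta'\ell\,\Omega+\Bigl[\frac14\Delta x^2\ell
+\frac k{12}\bigl(5\Delta x^2+2\Delta\eta^2\bigr)\Bigr]\nabla^2G\;.\label{Z}
\end{equation}

In the local terms only an undifferentiated $A$ matters. We may therefore put
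$J_B\to-\frac12\eta\eta'A_0$ and $J_A\to\frac14(r^2-\eta^2-\eta'^2)A_0$ and
treat $A_0$ as a constant. The three terms of $\sigma_{\mu\nu}$ then give
$(-1-2+4)(\alpha-1)A_0\overline\eta_{\mu\nu}$, and,
\begin{equation}
V[\sigma]\doteq-(\alpha-1)H^2P(3K-2N)\;,\qquad
\langle L^2\rangle\doteq-(\alpha-1)P(\square+3H\partial_t)\;.
\end{equation}
The fourth order part of $K\langle L^2\rangle$ cancels the delta function in
the square bracket. Applying (\ref{dt}) to the rest leaves,
\begin{equation}
-iM^2_\alpha\doteq\kappa^2(\alpha-1)\Bigl\{-KK'Z
+iP\bigl[(m^2-3H^2)K+2H^2N\bigr]\delta\Bigr\}\;.\label{Ma}
\end{equation}

\section{Renormalization}

We now localize the divergences of $\cN_C$, $\cN_\ell$ and $\mathcal{Y}$,
determine the counterterms, and state the renormalized result. The section
closes with a proof of dilatation invariance.

For a product $F$ of $D=4$ propagators, let $\Pf\,F$ be the constant term in the
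Laurent expansion of $(H^2\Delta x^2)^zF$ about $z=0$. This finite part leaves
integrable terms alone. The only nonintegrable terms we meet are the following,
together with the gradient of the first,
\begin{align}
\Pf\frac1{\Delta x^4}&=-\frac14\partial^2\Bigl[
\frac{\ln(H^2\Delta x^2)+1}{\Delta x^2}\Bigr]\;,\\
\Pf\Bigl[\ln^j(H^2\Delta x^2)\,\partial_\mu\partial_\nu\frac1{\Delta x^2}\Bigr]
&=\bigl(\partial_\mu\partial_\nu-\tfrac14\eta_{\mu\nu}\partial^2\bigr)
\frac{[\ln(H^2\Delta x^2)+\frac32]^j}{\Delta x^2}\;,\quad j=0,1.
\end{align}
In dimensional regularization $1/\Delta x^{2D-4}$ has the pole
$2\pi^2H^{D-4}i\delta/(D-4)$ \cite{OW}. Traceless tensors average to zero over
angles and have no pole. Hence, for $X=A,B,C$,
\begin{align}
XG&\doteq P\,\frac{i\delta}{a^D}+\Pf[XG]\;,\label{rule1}\\
C\Omega&\doteq\bigl(\tfrac32H^2-m^2\bigr)P\,\frac{i\delta}{a^n}
+\Pf[C\Omega]\;,\label{ruleO}\\
\ell\,\partial_\mu\partial'_\nu G&\doteq\tfrac12H^2P\,\eta_{\mu\nu}
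\frac{i\delta}{a^n}+\Pf[\ell\,\partial_\mu\partial'_\nu G]\;.\label{rule2}
\end{align}
Relation (\ref{ruleO}) follows from (\ref{Omsing}), in which $\Delta\eta^2$
averages to $-\frac14\Delta x^2$. For (\ref{rule2}), split the leading part of
$\partial_\mu\partial'_\nu G$ into a traceless tensor and the trace
$-\eta_{\mu\nu}i\delta/(Da^n)$. The trace multiplies $A_0-C_0$.

These rules apply directly to all but two terms. In the second term of
(\ref{NC}) we use $\partial_+G=H(a+a')yG_y$, so that the nonintegrable part of
$C\partial_+\partial_iG$ is $-\frac n4H(a+a')\partial_i(CG)$. For
$\mathcal{Y}$, integrate its local part over $x$ against $a^DE(x)$, where $E$
is any function. The result is,
\begin{equation}
iP\,a^D\Bigl[\tfrac12(\square-m^2)-3H\partial_t-9H^2\Bigr]E\;,
\end{equation}
evaluated at $x'$. The last two terms are the transpose of $3H\partial_t$.
Setting $a^DE=K\phi$ and using (\ref{dt}), we see that
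$K\mathcal{Y}+(x\leftrightarrow x')$ contains
$iP[Ka^{-D}K-3H^2(3K-2N)]\delta$. Table~\ref{poles} collects every term
proportional to $P$.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|c|}
\hline
From & $Ka^{-D}K$ & $K$ & $H^2N$ & $a^D$\\ \hline\hline
4-point & 0 & $6H^2$ & $-8$ & 0\\ \hline
$\cN_C$, first & 0 & $\frac32H^2-m^2$ & 0 & $\frac32m^2H^2-m^4$\\ \hline
$\cN_C$, second & 0 & 0 & 1 & 0\\ \hline
$\cN_C$, third & 0 & $-m^2$ & 0 & $2m^2H^2$\\ \hline
$\cN_\ell$ & 0 & $-\frac32H^2$ & 3 & $-\frac32m^2H^2$\\ \hline
$\mathcal{Y}$ & $-\xi$ & $9\xi H^2$ & $-6\xi$ & 0\\ \hline
$A_0$ in $Y$ & 0 & $-2\xi H^2$ & 0 & 0\\ \hline
$M^2_\alpha$ & 0 & $(\alpha\!-\!1)(m^2\!-\!3H^2)$ & $2(\alpha\!-\!1)$ & 0\\
\hline\hline
Total & $-\xi$ & $(\alpha\!-\!3)(m^2\!-\!3H^2)\!+\!7\xi H^2$ &
$2(\alpha\!-\!3\!-\!3\xi)$ & $2m^2H^2\!-\!m^4$\\ \hline
\end{tabular}
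\caption{Local contributions to $-iM^2$. Each entry multiplies $i\kappa^2P$
times the operator at the head of its column, acting on $\delta$.}
\label{poles}
\end{table}

The terms which contain $G_0$ add up to $i\kappa^2G_0\,\mathcal{O}\delta$, with,
\begin{equation}
\mathcal{O}\equiv\xi(1+3\xi)K+\bigl[(1-4\xi+6\xi^2)m^2+12\xi^2H^2\bigr]a^D\;.
\end{equation}
All divergences are therefore removed by,
\begin{equation}
\Delta\mathcal{L}=\frac{\kappa^2}2\,\phi\Bigl[c_1Ka^{-D}K+c_2K+c_3H^2N+c_4a^D
\Bigr]\phi\;,\qquad c_i=-p\,b_i+\Delta c_i\;.
\end{equation}
The finite parts $\Delta c_i$ are arbitrary, and,
\begin{equation}
\begin{aligned}
b_1&=-\xi\;,\\
b_2&=(\alpha-3)(m^2-3H^2)+\xi(m^2+5H^2)+3\xi^2(m^2-2H^2)\;,\\
b_3&=2(\alpha-3-3\xi)\;,\\
b_4&=2\xi(m^2-2H^2)\bigl[(3\xi-2)m^2+6\xi H^2\bigr]\;.
\end{aligned}\label{bs}
\end{equation}
The noninvariant divergence $b_3$ disappears in the gauge $\alpha=3+3\xi$. For
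minimal coupling {\it all four} divergences disappear at $\alpha=3$, for every
mass.

Our renormalized result is,
\begin{align}
-iM^2_{\rm ren}={}&-\kappa^2\Bigl\{\cN_C+\cN_\ell
+\xi\bigl[K\mathcal{Y}+(x\leftrightarrow x')\bigr]+(\alpha-1)KK'Z\Bigr\}
\nonumber\\
&-\frac{i\kappa^2}{8\pi^2}\Bigl\{-\xi K\frac{\ln a}{a^4}K
+\bigl[(\alpha-3)(m^2-3H^2)+7\xi H^2\bigr]K_{\ln a}\nonumber\\
&\qquad\qquad+2(\alpha-3-3\xi)H^2\ln(a)N-m^2(m^2-2H^2)a^4\ln a\Bigr\}\delta
\nonumber\\
&+i\kappa^2\Bigl\{\frac{(m^2-2H^2)\Psi}{16\pi^2}\,\mathcal{O}
+\Delta c_1Ka^{-4}K+\Delta c_2K\nonumber\\
&\qquad\qquad+\Delta c_3H^2N+\Delta c_4a^4\Bigr\}\delta\;.\label{final}
\end{align}
The first line consists of (\ref{NC}), (\ref{Nl}), (\ref{calY}) and (\ref{Z})
at $D=4$, with $\Pf$ applied to each product of propagators before the outer
derivatives act.

Finally, consider the dilatation $x^\mu\to\lambda x^\mu$. The vertices, the
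counterterms and $G$, $B$, $C$ are invariant, whereas $A\to A+c$ with
$c=-2k\ln\lambda$. This shifts (\ref{hprop}) by $c\,\mathcal{T}$. Acting with
$\cR\cR'$ on the corresponding shift of (\ref{J}) gives
$(\alpha-1)c\,\mathcal{T}$. The change in the self-mass is therefore the loop
of a constant $h_{ij}$ with covariance $\alpha c\,\mathcal{T}$. (Constant
gravitons were used to extract infrared logarithms in \cite{GS}.)

That loop is finite and has no $\xi$ vertices. We obtain it by setting
$\ell=A_0=\alpha c$ in (\ref{4pt}) and (\ref{Nl}), whereupon $S=N$ and $T=K-N$.
The nonlocal term $NN'G$ in $\cN_\ell$ has the coefficient $-3+2+1=0$. The rest
of $\cN_\ell$ is $\alpha c(-3K+4N)i\delta$, which cancels the 4-point diagram.
Hence,
\begin{equation}
M^2_{\rm ren}(\lambda x;\lambda x')=\lambda^{-8}M^2_{\rm ren}(x;x')
\label{dil}
\end{equation}
for all $m$, $\xi$ and $\alpha$.

\section{Effective Field Equation}

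The causal effective field equation is \cite{SK},
\begin{equation}
K\phi(x)-\int\!d^4x'\,M^2_{\rm SK}(x;x')\,\phi(x')=J(x)\;.\label{efe}
\end{equation}
Local terms are taken over from (\ref{final}). A nonlocal term $-\kappa^2F$ in
$-iM^2$ contributes $\kappa^2F_R$ to $M^2_{\rm SK}$, where
$F_R\equiv-i(F_{++}-F_{+-})$. Here $F_{++}=F$, and $F_{+-}$ is the same function
of $\Delta x^2=r^2-(\Delta\eta+i0)^2$. We solve (\ref{efe}) to order $\kappa^2$,
first for homogeneous fields and then for a point charge.

\subsection{Homogeneous Solutions}

Set $H=1$ until the final result. The tree order solutions are $a^{-s}$, where
$s=\frac32-\nu$ and $\nu$ may have either sign. Note that $m^2=s(3-s)$. By
(\ref{dil}) there is a constant $\Sigma$ such that,
\begin{equation}
\int\!d^4x'\,M^2_{\rm SK}(x;x')\,a'^{-s}=\Sigma\,a^{4-s}\;,\label{Sigma}
\end{equation}
provided the integral converges in the past.

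To check convergence, write the radial integral as a contour integral around
the light cone and keep the contour a distance of order $|\eta'|$ from it. Now
let $\eta\to0$. The propagator $G$ is a sum of $a^{-3/2\pm\nu}$ times power
series in $\eta$. (We take $\nu$ generic and obtain special values by
continuity.) The graviton propagator is a power series in $\eta$ in which
$h_{00}(x)$ vanishes at $\eta=0$. Because $K$ annihilates $a^{-3/2\pm\nu}$, the
vertex (\ref{V}) is of order $a^3G$ rather than $a^4G$.

The integral over $\tau\equiv\ln(a/a')$ therefore converges for
${\rm Re}\,\nu>-\frac12$. This includes the more slowly decaying solution for
every mass, and both solutions for $m^2>2H^2$. The same estimate holds for $KZ$
and for $Y(x';x)$. In these terms we may integrate $K'$ by parts, after which
it annihilates $a'^{-s}$.

Define a transform by $\int d^4x'\,a'^4F_R\,a'^{-s}\equiv I[F]\,a^{-s}$. The
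appendix shows that, with the local logarithms of (\ref{rule1}) and
(\ref{ruleO}) included,
\begin{align}
16\pi^2I[CG]&\doteq\Psi-\frac1{2-s}\;,\label{I1}\\
16\pi^2I\Bigl[\frac{C\Omega}{aa'}\Bigr]&\doteq\Bigl(\frac32-m^2\Bigr)\Psi
+\frac{m^2}{4(2-s)}-\frac{3(m^2-2)}{4s}\;.\label{I2}
\end{align}

Terms with an outer spatial derivative drop out of (\ref{Sigma}). Thus
$\cN_C-m^2G_0a^Di\delta$ contributes $-m^2\{I[C\Omega/aa']+2I[CG]+G_0\}$ to
$\Sigma/\kappa^2$. Of $\cN_\ell$ only $-3TT'\{(A-C)G\}$ survives, and we may
replace $T$ in it by $T+S$. Now use the operator identity
$2K_f=Kf+fK-(\cD f)$ at both vertices, together with
$\cD\cD'X=m_X^4(aa')^DX+(\cD+a^Dm_X^2)i\delta$. This shows that $TT'\{XG\}$
contributes,
\begin{equation}
\doteq\frac14\Bigl\{m_X^4I[XG]+(2m^2+m_X^2)G_0+3s\,\partial_tX_0\Bigr\}\;.
\end{equation}
Since $\partial_tA_0=2k$ and $K_{\ln a}a^{-s}=s\,a^{4-s}$, the 4-point diagram
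adds $6ks$. The minimally coupled total at $\alpha=1$ is,
\begin{align}
\frac{\Sigma_{\rm min}}{\kappa^2}&\doteq-m^2I\Bigl[\frac{C\Omega}{aa'}\Bigr]
+(3-2m^2)\Bigl\{I[CG]+\frac12G_0\Bigr\}+\frac32ks\nonumber\\
&\doteq\frac{(6-m^2)\,s}{16\pi^2}\;.\label{Smin}
\end{align}
The digamma functions cancel, and the poles in $s$ are removed by
$m^2=s(3-s)$ and $m^2-2=(s-1)(2-s)$.

In (\ref{Ma}) only the local logarithm contributes,
\begin{equation}
\frac{\Sigma_\alpha}{\kappa^2}\doteq\frac{(\alpha-1)(m^2-3)\,s}{8\pi^2}\;.
\label{Sa}
\end{equation}
The term $KY$ in (\ref{Mxi}) is evaluated in the appendix. Adding the finite
part of the $G_0$ terms gives,
\begin{equation}
\frac{\Sigma_\xi}{\kappa^2}\doteq-\frac{\xi\nu}{2\pi^2}
\Bigl[\frac52-\frac3{1+s}\Bigr]-\frac{b_4\Psi}{16\pi^2}\;.\label{Sx}
\end{equation}

Now separate the parts which are even and odd in $\nu$, using
$1/(1+s)=(\frac52+\nu)/(m^2+4)$. With $H$ restored we have
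$\Sigma=\delta m^2+2\nu H^2\gamma$, where,
\begin{equation}
\delta m^2\doteq\frac{\kappa^2}{16\pi^2}\Bigl[\frac{150\,\xi H^6}{m^2+4H^2}
-b_4\Psi\Bigr]\;.
\end{equation}
For $\nu\neq0$ the solution of (\ref{efe}) is,
\begin{equation}
\phi=a^{-\frac32+\nu}\Bigl\{1-\Bigl[\gamma+\frac{\delta m^2}{2\nu H^2}\Bigr]
\ln a+O(\kappa^4)\Bigr\}\;,
\end{equation}
with,
\begin{equation}
\gamma=\frac{\kappa^2}{32\pi^2}\Bigl\{2(3-\alpha)(m^2-3H^2)-3(m^2-2H^2)
-20\,\xi H^2\,\frac{m^2+H^2}{m^2+4H^2}\Bigr\}\;.\label{gamma}
\end{equation}
The finite counterterms can change $\delta m^2$ but not $\gamma$. For
$m>\frac32H$ the mass shift alters only the frequency of oscillation, and
$\gamma H$ is the one loop damping rate.

\subsection{The Potential of a Point Charge}

Take $m=\xi=0$, with $\Delta c_4=0$ as the shift symmetry requires, and let
$J=Qa\,\delta^3(\vec x)$. At late times the tree order potential approaches
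$\frac{QH}{4\pi}\ln(Hr)$. It was reported in \cite{MMC} (see also equation
(2.6) of \cite{Cancel}) that the $\alpha=1$ self-mass multiplies this by,
\begin{equation}
1-\frac{\kappa^2H^2}{8\pi^2}\ln(Hr)\;.\label{claim}
\end{equation}
However, both $J$ and the self-mass are dilatation invariant. A logarithm could
therefore arise only from a divergence at early times or from secular growth at
late times. We shall exclude both.

Work at wave number $q>0$. The tree order solution is,
\begin{equation}
\Phi_0(\eta,q)=-\frac{QH}{q^3}\Bigl[-q\eta
+2\int_0^\infty\!\frac{du\;e^{q\eta u}}{(1+u^2)^2}\Bigr]\;.
\end{equation}
The correction obeys
$\cD\Phi_1=\mathcal{S}\equiv\int M^2_{\rm SK}\Phi_0$, so that,
\begin{equation}
\Phi_1=-\frac{H^2}{q^3}\int^\eta\!d\eta'\Bigl[(1+q^2\eta\eta')\sin(q\Delta\eta)
-q\Delta\eta\cos(q\Delta\eta)\Bigr]\mathcal{S}(\eta',q)\;.\label{Phi1}
\end{equation}

By (\ref{D4}) and (\ref{J}), the graviton propagator and
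$\partial_\mu\partial'_\nu A$ are polynomials in $\eta$ and $\eta'$. Their
coefficients are polynomials in $x^\mu-x'^\mu$ times powers and logarithms of
$\Delta x^2$. Each vertex supplies a factor of $a^2$ and one outer derivative.
By isotropy, an outer spatial derivative at $x'$ comes with a second factor of
$\vec q$. Hence $\mathcal{S}$ consists of local terms and a finite sum of terms,
\begin{equation}
\eta^{-j}\int^\eta\!d\eta'\,\mathcal{K}(\Delta\eta,q)\,\eta'^{-l}
\chi(\eta',q)\;,\qquad j\le3\;,\label{terms}
\end{equation}
where $\chi$ is either $q^2\Phi_0$ or $\eta^{-1}\partial_0\Phi_0$. The retarded
kernels are supported in $r\le\Delta\eta$. On dimensional grounds
$\mathcal{K}$ is therefore $\Delta\eta^{j+l-3}$ times entire functions of
$q\Delta\eta$ and powers of $\ln\Delta\eta$, with a finite part understood at
$\Delta\eta=0$.

Consider early times first. Call a function slowly varying if it grows at most
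like a power, and each derivative lowers that power by one. The function $\chi$
is slowly varying. The frequency transform of $\mathcal{K}$ is singular only at
$\pm q$, so for large $\Delta\eta$ it is a sum of $e^{\pm iq\Delta\eta}$ times
slowly varying functions.

Switch the interaction on with a smooth function of $\eta'/\eta_i$. Repeated
partial integration shows that (\ref{terms}) has a limit as $\eta_i\to-\infty$,
that the limit is independent of the switching, and that it is again slowly
varying. The same reasoning then applies to (\ref{Phi1}). No scale survives
from the initial time, so (\ref{dil}) implies,
\begin{equation}
\Phi_1(\eta,q)=\kappa^2H^2\,\frac{QH}{q^3}\,f(q\eta)\;.
\end{equation}

Now let $\eta\to0$. Both choices of $\chi$ stay bounded, as do their derivatives
with respect to $\ln|\eta|$. The local terms and the region $|\eta'|<2|\eta|$
give $a^2$ times powers of $\ln a$. The rest of (\ref{terms}) is bounded by a
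constant times,
\begin{equation}
|\eta|^{-j}\Bigl[1+\int_{2|\eta|}^{1/q}\!du\;u^{j-3}
\bigl(1+|\ln qu|\bigr)^2\Bigr]=O(a^3)\;.
\end{equation}
The square bracket of (\ref{Phi1}) is $O(\eta'^3)$. The integral therefore
converges at $\eta=0$, and $f(0)$ is finite.

Every mode with $q>0$ is thus multiplied by the same constant. Up to an
additive constant, the late time potential is,
\begin{equation}
\Phi\longrightarrow\frac{QH}{4\pi}\Bigl[1-\frac2\pi f(0)\,\kappa^2H^2\Bigr]
\ln(Hr)\;.\label{nolog}
\end{equation}
The number $f(0)$ may depend on $\alpha$, but there is no correction of the
form (\ref{claim}).

One can also see why the divergences are misleading here. For $m=\xi=0$ they
are proportional to $3\cD-2N$. Differentiating $\cD\Phi_0=J$ with respect to $q$
gives $\cD^{-1}N\Phi_0=-\frac12q\partial_q\Phi_0$. Hence,
\begin{equation}
\cD^{-1}(3\cD-2N)\Phi_0=(3+q\partial_q)\Phi_0=\eta\,\partial_0\Phi_0
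\longrightarrow0\;.
\end{equation}
In \cite{MMC} this operator is written as $\cD-2\partial_0a^2\partial_0$, and
the renormalization group explanation of (\ref{claim}) is based on the first
term. At late times the second term cancels it.

\section{Discussion}

Expression (\ref{final}) is the renormalized self-mass for all $m$, $\xi$ and
$\alpha$, and (\ref{bs}) gives its divergences. Its consequences are the
secular coefficient (\ref{gamma}) and the potential (\ref{nolog}).

Several comparisons test the computation.
\begin{enumerate}
\item For $m=\xi=0$ and $\alpha=1$ the divergence is
$\kappa^2H^2(3\cD-2N)i\delta/[4\pi^2(D-4)]$. This agrees with equation (48) of
\cite{MMC}. It differs from the original result \cite{KW1}, in which the
coefficient of $\cD$ is finite.
\item For the conformal scalar at $\alpha=1$ the totals in Table~\ref{poles}
are $-\frac16$, $\frac{19}6H^2$, $-5$ and $0$. They reproduce the three
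coefficients $1/96\pi^2$, $19/96\pi^2$ and $5/16\pi^2$ of $\ln(aa')$ found in
\cite{MCC}, including their signs. This supports \cite{MCC} in its disagreement
with \cite{BKP}.
\item For $\xi=0$ and $\alpha=1$ the nonlocal part has the flat space limit
$\kappa^2m^2(2\partial\!\cdot\!\partial'+m^2)\Pf[CG]$, as in equation (3.20) of
\cite{Massive}.
\item The heavy limit of (\ref{gamma}) can be estimated independently. A
particle at rest acquires the phase $\frac12\kappa m\int dt\,h_{00}$. Averaging
over gravitons damps its amplitude at the rate
$\frac18\kappa^2m^2\,{\rm Re}\int dt\,\langle h_{00}(t)h_{00}(0)\rangle$. For
$\alpha=1$ the correlator is $C=-H^2/[16\pi^2\sinh^2(Ht/2)]$, whose integral
has real part $H/4\pi^2$. This gives $\gamma=\kappa^2m^2/32\pi^2$, in agreement
with (\ref{gamma}).
\end{enumerate}

The last comparison is sensitive to the nonlocal terms. For $\xi=0$ the
logarithm which accompanies the field strength divergence accounts only for the
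first term of (\ref{gamma}). That term has the correct $\alpha$ dependence, but
for a heavy field at $\alpha=1$ it is four times the full answer. At $\alpha=3$
there are no divergences, and yet
$\gamma=-3\kappa^2(m^2-2H^2)/32\pi^2$. Together with (\ref{nolog}), this shows
that the divergences alone do not determine the large logarithms. The
logarithms inferred from divergences in \cite{Indep,Legs} should be reexamined
with the finite parts included.

We have not computed the source and observer diagrams of those papers, so we
make no claim about the gauge independent potential. Like the earlier
self-masses, ours is 1PI and omits the graviton tadpole. The coefficient
$\gamma$ depends on $\alpha$ and is not by itself observable. We have also held
the second gauge parameter of \cite{2par} fixed, and we have solved the massive
equation only at zero momentum.

\section{Appendix: Spatial Integrals}

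We set $H=1$ and $D=4$. Write $\int d^3x'F_R=(aa')^{-3/2}\,\overline F(\tau)$,
so that $I[F]=\int_0^\infty d\tau\,e^{-\nu\tau}\,\overline F$. The products we
transform have $\overline F\sim1/\tau$. Their renormalized transforms differ
from those cut off at small $\tau$ only by constants, which are fixed by the
leading singularity and are polynomial in $m^2$.

We have $y=aa'r^2-w$ with $w\equiv4\sinh^2(\tau/2)$. For a function of $y$ and
$\tau>0$, differentiation and radial partial integration give,
\begin{equation}
\overline{F_y}=-\partial_w\overline F\;,\quad
\overline{yF_y}=\bigl(w\partial_w-\tfrac32\bigr)\overline F\;,\quad
\bigl(w\partial_w-\tfrac12\bigr)\overline{F/y}=-\partial_w\overline F\;.
\label{rules}
\end{equation}
The zero momentum retarded Green's function is
$g\equiv\overline G=-\sinh(\nu\tau)/\nu$.

Apply the third rule to $G$. The homogeneous solution $\sqrt w$ is excluded,
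because the contour argument of section 5.1 allows only the powers
$e^{(\pm\nu-j)\tau}$ with integer $j$. Hence,
\begin{equation}
\overline{G/y}=-\frac14\sinh\frac\tau2\int_\tau^\infty\!d\tau'\,
\frac{\cosh\nu\tau'}{\sinh^3(\tau'/2)}=-\frac14\sum_u\rho_{\frac12}(u)\,
e^{-u\tau}\;.\label{Gy}
\end{equation}
The sum runs over $u=j\pm\nu$ with $j=1,2,\dots$, and
$\rho_c(u)\equiv(u^2-\nu^2)/(u^2-c^2)$. The series follows from
$\sinh^{-3}(\tau/2)=4\sum_jj(j+1)e^{-(j+1/2)\tau}$.

From (\ref{Omega}) and the equation for $G$ we have,
\begin{align}
\frac{\Omega}{aa'y}&=-yG_{yy}-G_y-2(w+2)G_{yy}-2(w+4)\frac{G_y}y\;,\\
\frac{8G_y}y&=\frac{m^2G}y-(4-y)G_{yy}+4G_y\;.
\end{align}
Use (\ref{rules}) and $w(w+4)g_{ww}+(w+2)g_w=\nu^2g$ to obtain,
\begin{align}
\overline{\Omega/aa'y}&=-\tfrac14(w+4)\,m^2\,\overline{G/y}+\tfrac14\nu^2g
+\tfrac38(w+4)\,g_w\nonumber\\
&=\frac1{16}\sum_u\Bigl[m^2\rho_{\frac12}(u)+3(m^2-2)\rho_{\frac32}(u)\Bigr]
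e^{-u\tau}\;.\label{Oy}
\end{align}
In the second step the terms $e^{\pm\nu\tau}$ cancel. The square bracket is
$m^2[\rho_{\frac12}(u-1)+2\rho_{\frac12}(u)+\rho_{\frac12}(u+1)]-6$ rearranged.

The $\tau$ integral divides each term by $u+\nu$. Let
$\Psi_c\equiv\psi(1+c+\nu)+\psi(1+c-\nu)$. Partial fractions give,
\begin{equation}
\sum_u\frac{\rho_c(u)}{u+\nu}\doteq-\frac{c-\nu}{2c}\,\Psi_{-c}
-\frac{c+\nu}{2c}\,\Psi_c=
\begin{cases}-\Psi+\dfrac1{2-s}\;,&c=\frac12\;,\\[8pt]
-\Psi-\dfrac1s\;,&c=\frac32\;.\end{cases}
\end{equation}
Inserting this into (\ref{Gy}) and (\ref{Oy}), with $C=1/4\pi^2y$, proves
(\ref{I1}) and (\ref{I2}).

It remains to treat $Y$. From (\ref{D4}),
$\partial y\!\cdot\!\partial y=a^2(4y-y^2)$ and $\partial_0y=a(y-2)+2a'$ we
find,
\begin{equation}
Y=\frac{a'^4}{4\pi^2}\Bigl[e^\tau G_y-4\bigl(e^{2\tau}+e^\tau-1\bigr)
\frac{G_y}y\Bigr]\;.
\end{equation}
At large $\tau$ the term $-w^\nu/2\nu$ of $g$ gives
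$\overline{G_y}=\frac12w^{\nu-1}$ and
$\overline{G_y/y}=\frac{\nu-1}{5-2\nu}w^{\nu-2}$. Therefore,
\begin{equation}
\overline{Y/a'^4}=y_+e^{\nu\tau}+y_-e^{-\nu\tau}
+O\bigl(e^{(|{\rm Re}\,\nu|-1)\tau}\bigr)\;,\qquad
y_+=\frac1{4\pi^2}\Bigl[\frac52-\frac3{1+s}\Bigr]\;.
\end{equation}
Integrate $Y_R\,a'^{-s}$ from an early initial time. The result is
$y_+a^{-s}\ln a$, plus solutions of $K\phi=0$, plus terms which vanish as the
initial time recedes. Acting with $K$ leaves $-2\nu y_+a^{4-s}$, which gives
the first term of (\ref{Sx}).

\end{document}
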